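\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{prob}{Problem}
\newcommand{\Rp}{\mathbb{R}_{>0}}

\title[Holes of valued fields]{Holes of valued fields and a problem of van Rooij and Schikhof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holes of a non-archimedean field $K$ govern the finite-dimensional normed spaces over $K$. We arrange them into a module, on which the Frobenius map acts when the residue characteristic is positive. We determine exactly which modules occur for fields of residue characteristic zero and for perfectoid fields, even when the spherical completion is prescribed. In the first case every module of admissible size occurs. In the second case we obtain precisely the divisible ones with injective Frobenius. As an application, we give a negative answer to the question of van Rooij and Schikhof whether a non-spherically complete field must have infinitely many inequivalent holes. Every positive integer is the number of classes of holes of some field, and the residue field can be arbitrary. For a perfectoid field, a finite non-zero number forces Kaplansky's hypothesis A.
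\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
The subject of this paper is the set of holes of a complete non-archimedean valued field $K$. A hole is a maximal chain of balls with empty intersection, so $K$ has holes exactly when it is not spherically complete. Two holes are equivalent if an affine map of $K$ carries one to the other. Up to a rescaling of the norm, the equivalence classes correspond to the $2$-dimensional normed spaces without an orthogonal base (\cite[Section 2]{vRS}, \cite[Theorem 2.7]{Ish}). Ishizuka's classification in dimensions $3$ and $4$ is also expressed through holes, by means of the quotient $K^{\lor}/K$ of the spherical completion \cite{Ish}.

These results take the holes of $K$ as given. The following question about the holes themselves was raised in 1992.

\begin{prob}[{\cite[Section 2]{vRS}; see also \cite[Problem 2]{Ish}}]\label{prob1}
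Must a non-spherically complete field have infinitely many equivalence classes of holes?
\end{prob}

The answer is known to be affirmative for separable fields (see the theorem recalled at the end of \cite[Section 4.3]{Ish}) and for algebraically closed fields of positive residue characteristic (\cite[Corollary 2.13]{Ish}).

We treat the more general question of what $K^{\lor}/K$ can be. Let $p$ be the residue characteristic. The holes of radius $r$, taken modulo translations, are the non-zero elements of a vector space $H_r(K)$ over the residue field. If $p>0$, the $p$-th power map induces maps $F:H_r(K)\to H_{r^p}(K)$. We regard the family $H(K)=(H_r(K))_{r>0}$ as a module, and call a module divisible if every non-zero polynomial in $F$ acts surjectively. The precise definitions are in section \ref{holes}. Our main result is the following.

\begin{thm}\label{main}
Let $L$ be a spherically complete, densely valued field of residue characteristic $p$. Let $M=(M_r)_{r>0}$ be a module with $\#M_r\le\#L$ for all $r$.\\
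$(1)$ If $p=0$, then $M\cong H(K)$ for some complete subfield $K$ with $K^{\lor}=L$.\\
$(2)$ If $L$ is perfectoid, then $M\cong H(K)$ for some perfectoid subfield $K$ with $K^{\lor}=L$ if and only if $M$ is divisible and $F$ is injective on $M$.
\end{thm}

The bound on the cardinality is clearly necessary, and the spherical completion of a perfectoid field is perfectoid. Hence the theorem lists all possibilities for both classes of fields. It has the following consequences for Problem \ref{prob1}.
\begin{itemize}
\item For each $n\ge1$ there is an algebraically closed complete field with exactly $n$ classes of holes.
\item Some perfectoid field between $\mathbb{C}_p$ and $\mathbb{C}_p^{\lor}$ has exactly one class of holes. No perfectoid field between them has exactly $n$ classes with $2\le n<\infty$.
\item For a perfectoid $L$, there is a perfectoid $K\neq L$ with $K^{\lor}=L$ and finitely many classes of holes if and only if the residue field has no finite extension of degree divisible by $p$. This is Kaplansky's hypothesis A.
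\end{itemize}

Section \ref{fill} contains the key step. We show that a hole can be filled inside $L$ in such a way that only the submodule generated by it disappears. It follows that a subfield which is maximal among those avoiding suitable balls has a prescribed module. In section \ref{perf} we prove that the module of a perfectoid field is divisible. Section \ref{exist} completes the proof of Theorem \ref{main}, and in section \ref{count} we count the classes of holes. Fields with $p>0$ that are not perfectoid are not classified here. However, in section \ref{arb} we use derivations to obtain exactly $n$ classes of holes with an arbitrary residue field. The appendix collects the results in a table.

Several ideas come from earlier work. The role of additive polynomials in immediate extensions goes back to Ostrowski and Kaplansky, and Lemma \ref{poly} is a version of the lemmas in \cite{Kap} (see also \cite{KV}). Hypothesis A is interpreted as divisibility of the residue field over a twisted polynomial ring in \cite{Ku1}. Maximal subfields avoiding one element were studied in \cite{Qui}. Our use of derivations is inspired by Nagata's examples of non-complete discrete valuation rings \cite{Nag}. A realization problem for the ranks of maximal immediate extensions of discrete valuation domains was treated in \cite{FZ}.

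\subsection{Preliminaries}
Throughout, $(L,|\cdot|)$ is a spherically complete non-archimedean field whose value group $V_L$ is dense in $\Rp$. Its residue field is $k$, and $p=\operatorname{char}k$. We put $B(a,r)=\{x\in L:|x-a|\le r\}$ and $d(x,X)=\inf_{c\in X}|x-c|$. A \emph{$p$-power} is one of the integers $1,p,p^2,\dots$. If $p=0$, the only $p$-power is $p^0=1$.

A subfield $K\subseteq L$ is \emph{full} if $L$ is an immediate extension of $K$. This means that for each $x\in L\setminus\{0\}$ there is $c\in K$ with $|x-c|<|x|$. In that case $d(x,K)$ is never attained for $x\notin K$. Every complete non-spherically complete field is densely valued and is a full subfield of some $L=K^{\lor}$ (\cite[Theorem 4.49]{van}). Full subfields are not assumed to be complete unless we say so.

For $s>0$ put $\tilde L_s=B(0,s)/\{x:|x|<s\}$. This $k$-vector space has dimension one if $s\in V_L$ and is zero otherwise. The \emph{leading term} of $x\ne0$ is its class $\tilde x\in\tilde L_{|x|}$. Every leading term has a representative in every full subfield.

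We call $L$ \emph{tame} if $p=0$, or if $k$ is perfect and $V_L$ is $p$-divisible. For $p>0$ this says that every leading term is a $p$-th power. Since $L$ is spherically complete, this agrees with the usual notion (\cite[Theorem 3.2]{Ku2}).

A complete densely valued field $K$ with $p>0$ is \emph{perfectoid} if
\begin{equation}\label{eqperf}
\text{for each $b\in K$ there is $c\in K$ with $|b-c^p|\le|pb|$.}
\end{equation}
This is equivalent to the definition in \cite{Sch}, by \cite[Lemma 3.2]{Sch}. In characteristic $p$ it means that $K$ is perfect. By iteration, $c^p$ can be replaced in \eqref{eqperf} by $c^q$ for any $p$-power $q$. If $L$ has a perfectoid full subfield, then $L$ is clearly tame.

For $p>0$, we say that $k$ satisfies \emph{hypothesis A} if it has no finite extension of degree divisible by $p$. By a theorem of Whaples \cite{Wha}, this holds if and only if every non-zero additive polynomial over $k$ is surjective on $k$.

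The next lemma is the usual argument for ultrametric fixed point theorems (cf.\ \cite{PC}).

\begin{lem}\label{ball}
Let $D\subseteq L$ be a closed ball and $t:D\to[0,\infty)$ a function. Put $B_z=B(z,t(z))$. Suppose that $B_z\subseteq D$ and $t(z')\le t(z)$ for all $z\in D$ and $z'\in B_z$. Then each $B_{z_0}$ contains a point $z$ such that $t$ is constant on $B_z$.
\end{lem}
\begin{proof}
If $z'\in B_z$, then $B_{z'}\subseteq B_z$. By spherical completeness and Zorn's lemma, there is a minimal ball $B_z$ with $z\in B_{z_0}$. For $z'\in B_z$ we have $B_{z'}=B_z$. Hence $z\in B_{z'}$ and $t(z)\le t(z')$.
\end{proof}

\begin{lem}\label{Lperf}
If $L$ is tame and $p>0$, then $L$ is perfectoid.
\end{lem}
\begin{proof}
Let $b\neq0$, $D=B(0,|b|^{1/p})$ and $t(z)=\max(|z^p-b|,|pb|)^{1/p}$. For $z,w\in D$ we have $|(z+w)^p-z^p-w^p|\le|pb|$. So Lemma \ref{ball} gives $z$ such that $t$ is constant on $B_z$. If $|z^p-b|>|pb|$, choose $w$ with $|z^p-b+w^p|<|z^p-b|$. Then $|w|=t(z)$ and $t(z+w)<t(z)$, a contradiction.
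\end{proof}

\begin{lem}\label{card}
We have $\#L\le(\#k+\#V_L)^{\aleph_0}$.
\end{lem}
\begin{proof}
Fix a well-ordering of $L$. For $x\in L$ and $s\in V_L$, let $x_s$ be the first element of $B(x,s)$, and let $u_x(s)\in\tilde L_s$ be the class of $x-x_s$. If $x\ne y$, then $u_x$ and $u_y$ differ at $s=|x-y|$. If $s<s'$ and $u_x(s')\neq0$, then $x_{s'}$ strictly precedes $x_s$. So the support of $u_x$ contains no strictly increasing sequence, and is therefore countable.
\end{proof}

\section{Holes}\label{holes}

In this section $K$ is a full subfield of $L$.

\begin{dfn}
For $r>0$ we set
\[
H_r(K)=\{x\in L:d(x,K)\le r\}\big/\{x\in L:d(x,K)<r\},
\]
and denote the class of $x$ by $[x]_r$. If $d(x,K)>0$, we write $[x]$ for the non-zero element $[x]_{d(x,K)}$.
\end{dfn}

Since distances to $K$ are not attained,
\begin{equation}\label{eqzero}
[x]_r=0\iff B(x,r)\cap K\neq\emptyset .
\end{equation}
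For each $\rho>r$, every element of $H_r(K)$ has a representative in $B(0,\rho)$. The element $[x]_r$ is determined by the chain of balls $B(x,\rho)\cap K$, $\rho>r$. Thus $H_r(K)\setminus\{0\}$ is the set of holes of radius $r$ modulo translations.

Leading terms act by the rule $\tilde a[x]_r=[ax]_{|a|r}$, where $a\in K\setminus\{0\}$. In particular, $H_r(K)$ is a $k$-vector space.

Suppose $p>0$, and choose $\rho>r$ with $|p|\rho^p<r^p$. On $B(0,\rho)$, the map $x\mapsto x^p$ is additive up to errors of absolute value less than $r^p$. Writing $x=c+(x-c)$ with $c\in K$, we see that $d(x,K)\le r$ implies $d(x^p,K)\le r^p$, and likewise for strict inequalities. Hence
\[
F[x]_r=[x^p]_{r^p}\qquad(|p|\,|x|^p<r^p)
\]
defines an additive map $F:H_r(K)\to H_{r^p}(K)$.

\begin{dfn}
A \emph{module} is a family $M=(M_r)_{r>0}$ of abelian groups with biadditive, associative and unital multiplications $\tilde L_s\times M_r\to M_{sr}$. If $p>0$, it also carries additive maps $F:M_r\to M_{r^p}$ with $F(\alpha\xi)=\alpha^pF\xi$. An \emph{element} of $M$ is an element of some $M_r$.

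An \emph{operator from $r$ to $s$} is a finite formal sum
\[
P=\sum_j\alpha_jF^j,\qquad\alpha_j\in\tilde L_{s/r^{p^j}},
\]
where only $j=0$ is allowed if $p=0$. It acts as a map $M_r\to M_s$. If $P\ne0$, its \emph{degree} is the largest $p^j$ with $\alpha_j\neq0$.

The module $M$ is \emph{divisible} if every non-zero operator $P:M_r\to M_s$ is surjective.
\end{dfn}

Thus $H(K)=(H_r(K))_r$ is a module, and an inclusion $K\subseteq K'$ of full subfields induces a homomorphism $H(K)\to H(K')$. Operators of degree one are bijective, so every module is divisible if $p=0$.

The submodule $\langle\xi\rangle$ generated by an element $\xi$ consists of the elements $P\xi$. For $\xi\ne0$, let $\deg\xi$ be the least degree of a non-zero operator annihilating $\xi$, and put $\deg\xi=\infty$ if there is none. We call $M$ \emph{torsion-free} if $\deg\xi=\infty$ for all $\xi\ne0$.

Operators are composed by the rule $F\alpha=\alpha^pF$, and they admit division with remainder. Namely, if $P\neq0$ and $Q$ are operators with the same source, then cancelling top terms gives $Q=SP+Q'$, where $Q'=0$ or $\deg Q'<\deg P$.

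A \emph{lift} of $P=\sum\alpha_jF^j$ is a polynomial $g=\sum a_jX^{p^j}\in K[X]$ with $\tilde a_j=\alpha_j$ if $\alpha_j\ne0$, and $a_j=0$ otherwise.

\begin{lem}\label{lift}
Let $P$ be an operator of degree $q$ from $r$ to $s$, and $g$ a lift of $P$. Let $\rho>r$ satisfy $|p|(\rho/r)^q<1$, and let $x,y\in B(0,\rho)$.\\
$(1)$ We have $|g(x+y)-g(x)-g(y)|<s$.\\
$(2)$ If $d(x,K)\le r$, then $d(g(x),K)\le s$ and $P[x]_r=[g(x)]_s$.
\end{lem}
\begin{proof}
The error in $(1)$ coming from $a_jX^{p^j}$ is at most $|a_jp|\rho^{p^j}\le s|p|(\rho/r)^{p^j}<s$. For $p^j\le q$ we have $|p|\,|x|^{p^j}<r^{p^j}$. By induction, $F^j[x]_r$ is therefore the class of $x^{p^j}$, which gives $(2)$.
\end{proof}

The dimension $h_K(r)=\dim_kH_r(K)$ depends only on the class of $r$ in $\Rp/V_L$. We call $h_K$ the \emph{hole function} of $K$.

Let $K$ be complete. As in \cite[Definition 2.1]{Ish}, the holes given by $x,y\in L\setminus K$ are equivalent if $ax+b\in B(y,d(y,K))$ for some $a,b\in K$. By \eqref{eqzero}, this holds if and only if $[y]=\alpha[x]$ for some leading term $\alpha$. We obtain the following.

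\begin{prop}\label{lines}
The classes of holes of $K$ with radius in $rV_L$ correspond bijectively to the one-dimensional $k$-subspaces of $H_r(K)$.
\end{prop}

\begin{rem}
Take one $r$ from each coset of $V_L$, and take representatives of a basis of each $H_r(K)$. Together they form a maximal orthogonal subset of the spherically complete space $L/K$. Hence $h_K$ determines the Banach space $K^{\lor}/K$ up to isometry, and conversely.
\end{rem}

\section{Filling holes}\label{fill}

For a polynomial $f$, define $f_i$ by $f(X+Z)=\sum_if_i(X)Z^i$. Then $(f_i)_l=\binom{i+l}{i}f_{i+l}$.

\begin{lem}\label{poly}
Let $K$ be full, $y\in L$ and $r=d(y,K)>0$. Put $N=\deg[y]$. Let $f\in K[X]$ be non-constant, and put $s_f=\max_{i\ge1}|f_i(y)|r^i>0$.\\
$(1)$ Suppose $\deg f\le N$. Then there is $\rho>r$ such that
\[
|f_i(z)-f_i(y)|<|f_i(y)|\qquad(z\in B(y,\rho),\ i\ge1,\ f_i\neq0).
\]
Moreover, for $0<t\le r$, the maximum of $|f_i(y)|t^i$ over $i\geq1$ is attained only at $p$-powers $i$.\\
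$(2)$ Suppose $\deg f<N$. Then $d(f(y),K)=s_f$ and $[f(y)]\in\langle[y]\rangle$.
\end{lem}
\begin{proof}
We use induction on $\deg f$. Suppose $\deg f\le N$, and let $u=f_i\neq0$ with $i\ge1$. If $u$ is not constant, then $(2)$ for $u$ gives $|u(y)|>d(u(y),K)=s_u$. So in all cases
\begin{equation}\label{eqder}
\Bigl|\binom{i+l}{i}f_{i+l}(y)\Bigr|r^l<|f_i(y)|\qquad(l\ge1).
\end{equation}
These inequalities remain true when $r$ is replaced by a slightly larger $\rho$. Taylor expansion of $f_i$ at $y$ then gives the first assertion.

Next, let $n\geq1$ be an integer with $f_n\ne0$ that is not a $p$-power. Let $i<n$ be the largest $p$-power dividing $n$. Then $|\binom ni|=1$, so $f_i\neq0$. By \eqref{eqder}, $|f_n(y)|t^n<|f_i(y)|t^i$ for $0<t\le r$. This proves $(1)$.

Now suppose $\deg f<N$. The set $J=\{i\ge1:|f_i(y)|r^i=s_f\}$ consists of $p$-powers. Hence
\[
P=\sum_{p^j\in J}\widetilde{f_{p^j}(y)}\,F^j
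\]
is a non-zero operator from $r$ to $s_f$ of degree less than $N$. In particular, $P[y]\ne0$. Choose $c\in K$ with $|y-c|$ sufficiently close to $r$. By $(1)$, the polynomial $g=\sum_{i\in J}f_i(c)X^i$ is a lift of $P$, and $|f_i(c)(y-c)^i|<s_f$ for all $i\geq1$ outside $J$. Therefore
\[
|f(y)-f(c)-g(y-c)|<s_f.
\]
By Lemma \ref{lift}, $d(f(y),K)\le s_f$ and $[f(y)]_{s_f}=P[y]\neq0$. This proves $(2)$.
\end{proof}

The following theorem is our main tool. Hypothesis A is not needed for it.

\begin{thm}\label{key}
Suppose that $L$ is tame. Let $K$ be full and $0\ne\xi\in H_r(K)$. Then there is $y\in L$ such that $[y]_r=\xi$, $[K(y):K]=\deg\xi$ and
\[
\ker\bigl(H(K)\to H(K(y))\bigr)=\langle\xi\rangle.
\]
\end{thm}
\begin{proof}
Put $N=\deg\xi$. By Lemma \ref{poly}$(2)$, every representative $y$ of $\xi$ satisfies $[K(y):K]\ge N$. If $N=\infty$, we take any representative.

Suppose $N<\infty$. We shall find a representative of degree $N$ over $K$. Let $P$ be an operator of degree $N$ from $r$ to $s$ with $P\xi=0$, and let $g$ be a lift of $P$. By Lemma \ref{lift}, there are a representative $y_0$ of $\xi$ and $b_0\in K$ with $|g(y_0)-b_0|<s$. Put $D=B(y_0,r)$ and
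\[
\varphi(t)=\max_{i\ge1}|g_i(y_0)|t^i\qquad(0\le t\le r).
\]
The function $\varphi$ is continuous and strictly increasing, with $\varphi(0)=0$. The term $i=N$ shows that $\varphi(r)\ge s$. Let $T$ be the finite set consisting of $0$ and those $t\in(0,r]$ for which the maximum is attained at more than one index. By Lemma \ref{poly}$(1)$, the values $|g_i(z)|$, $i\geq1$, do not depend on $z\in D$. Hence
\begin{equation}\label{eqphi}
|g(z+w)-g(z)|\le\varphi(|w|)\qquad(z\in D,\ |w|\le r).
\end{equation}

Call $b\in K$ admissible if $|g(y_0)-b|\le\varphi(r)$. For example, $b_0$ is admissible. By \eqref{eqphi}, for admissible $b$ the function
\[
t_b(z)=\varphi^{-1}(|g(z)-b|)
\]
is defined on $D$ and satisfies the assumption of Lemma \ref{ball}.

We claim that if $t_b$ is constant on $B(z,t_b(z))$, then $t:=t_b(z)$ lies in $T$. Otherwise the maximum defining $\varphi(t)$ is attained at a single index $i$, which is a $p$-power by Lemma \ref{poly}$(1)$. Since $L$ is tame, there is $w\in L$ with
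\[
|g(z)-b+g_i(z)w^i|<|g(z)-b|=\varphi(t).
\]
Then $|w|=t$. The other terms $g_l(z)w^l$, $l\geq1$, have absolute value less than $\varphi(t)$. So $t_b(z+w)<t$, a contradiction.

By the claim and Lemma \ref{ball}, there are pairs $(z,b)$ with $t_b(z)\in T$. Choose one for which $t_b(z)$ is least. Suppose $g(z)\ne b$. Since $K$ is full, there is $b'\in K$ with $|g(z)-b'|<|g(z)-b|$, and $b'$ is admissible. Lemma \ref{ball} and the claim give $z'\in D$ with $t_{b'}(z')\in T$ and
\[
t_{b'}(z')\le t_{b'}(z)<t_b(z).
\]
This contradicts our choice. Thus $g(z)=b$, and $y=z$ is a representative of degree $N$ over $K$.

It remains to compute the kernel. The values $f(y)$ with $f\in K[X]$ and $\deg f<N$ are dense in $K(y)$. This is clear if $N<\infty$. If $N=\infty$ and $0\neq v\in K[y]$, choose $c\in K$ with $|v-c|<|v|$. Then $v^{-1}=c^{-1}\sum_{n\geq0}(1-v/c)^n$ lies in the closure of $K[y]$.

The kernel is a submodule containing $\xi$. Conversely, let $[x]_u\neq0$ belong to it. Then $|x-f(y)|<u$ for some $f$ with $\deg f<N$. So $d(f(y),K)=u$, and $f$ is not constant. By Lemma \ref{poly}$(2)$, we have $[x]_u=[f(y)]\in\langle\xi\rangle$.
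\end{proof}

\begin{cor}\label{algcl}
Suppose that $L$ is tame. A complete full subfield $K$ is algebraically closed in $L$ if and only if $H(K)$ is torsion-free.
\end{cor}
\begin{proof}
If $y\in L\setminus K$ is algebraic over $K$, then $\deg[y]<\infty$ by Lemma \ref{poly}$(2)$. The converse follows from Theorem \ref{key}.
\end{proof}

We now fill all holes outside a chosen part of the module.

\begin{thm}\label{max}
Suppose that $L$ is tame. Let $K_0$ be full, and let $A_0\subseteq A$ be submodules of $H(K_0)$ such that $A/A_0$ is divisible. Then there is a complete subfield $K$ with $K_0\subseteq K\subseteq L$ such that the map $A\to H(K)$ is surjective with kernel $A_0$.
\end{thm}
\begin{proof}
Consider the subfields $K\supseteq K_0$ for which the kernel of $A\to H(K)$ is contained in $A_0$. By \eqref{eqzero}, these are the subfields that do not meet any ball $B(x,r)$ with $[x]_r\in A\setminus A_0$. The field $K_0$ is one of them, and Zorn's lemma gives a maximal one $K$. Since balls are open, $K$ is closed.

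Let $\bar A_0\subseteq\bar A$ be the images of $A_0\subseteq A$ in $H(K)$. Then $\bar A/\bar A_0\cong A/A_0$. Let $\xi$ be a non-zero element of $H(K)$, and take $y$ as in Theorem \ref{key}. By maximality, some element of $A\setminus A_0$ vanishes in $H(K(y))$. Its image in $H(K)$ lies in $\langle\xi\rangle$ and not in $\bar A_0$. Thus
\begin{equation}\label{eqess}
\text{for each $\xi\neq0$ there is an operator $Q$ with $Q\xi\in\bar A\setminus\bar A_0$.}
\end{equation}
Since $\bar A_0$ is a submodule, it follows that $\bar A_0=0$. So $\bar A\cong A/A_0$ is divisible.

Suppose that $\xi\in H_r(K)$ does not lie in $\bar A$. By \eqref{eqess}, there is a non-zero operator $P$ with $P\xi\in\bar A$. Take one of least degree. Choose $\mu\in\bar A_r$ with $P\mu=P\xi$, and put $\xi'=\xi-\mu\ne0$. By \eqref{eqess}, there is $Q$ with $0\neq Q\xi'\in\bar A$. Write $Q=SP+Q'$ by division with remainder. Since $P\xi'=0$, we have $Q'\xi'=Q\xi'$. Hence $Q'\ne0$ and $Q'\xi\in\bar A$, although $\deg Q'<\deg P$. This contradiction shows that $H(K)=\bar A$.
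\end{proof}

\section{Perfectoid fields}\label{perf}

In this section $L$ is tame and $p>0$.

\begin{thm}\label{div}
Let $K$ be a complete full subfield.\\
$(1)$ $K$ is perfectoid if and only if $F$ is injective on $H(K)$.\\
$(2)$ If $K$ is perfectoid, then $H(K)$ is divisible.
\end{thm}
\begin{proof}
Suppose that $K$ is perfectoid and $F[x]_r=0$, where $|p|\,|x|^p<r^p$. Then $|x^p-b|<r^p$ for some $b\in K$, and $|pb|<r^p$. Choose $c\in K$ with $|b-c^p|\le|pb|$. Then $|x-c|^p<r^p$, so $[x]_r=0$.

Conversely, suppose that $F$ is injective, and let $0\ne b\in K$. By Lemma \ref{Lperf}, there is $x\in L$ with $|x^p-b|\le|pb|$. Put $r=d(x,K)$. If $r^p>|pb|=|p|\,|x|^p$, then $F[x]=[x^p]_{r^p}=0$, which is impossible. Hence $r^p\le|pb|$.

In characteristic $p$ this gives $x\in K$, and we are done. In characteristic zero, we can choose $c\in K$ with $|x-c|^p\le|p|^{1/2}|b|$, and then $|b-c^p|\le|p|^{1/2}|b|$. The same argument for $b-c^p$ gives $c'\in K$ with $|b-c^p-c'^p|\le|pb|$. So $|b-(c+c')^p|\le|pb|$, which proves $(1)$.

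To prove $(2)$, let $P$ be an operator from $r$ to $s$ of degree $q$. We may assume $q>1$. Let $g$ be a lift of $P$ with top term $aX^q$, so that $|a|r^q=s$. Choose $\theta>1$ with $|p|\theta^q<1$, and put $\theta_n=\theta^{1/p^n}$. Lemma \ref{lift} applies on $B(0,r\theta)$.

Let $[x]_s\in H_s(K)$, where $|x|\le s\theta^q$. Starting from $y_0=0$, we construct $y_n\in K$ with
\[
|y_{n+1}-y_n|\le r\theta_n,\qquad|x-g(y_n)|\le s\theta_n^q.
\]
Suppose that $y_n$ is given. Since $d(x,K)\le s$, there is $b\in K$ with $|x-g(y_n)-b|\le s\theta_{n+1}^q$. Then $|b|\le s\theta_n^q$. As $K$ is perfectoid, there is $c\in K$ with $|b-ac^q|\le|pb|<s$. We have $|c|\le r\theta_n$, so the lower terms of $g$ satisfy
\[
|g(c)-ac^q|\le s\theta_n^{q/p}=s\theta_{n+1}^q.
\]
By Lemma \ref{lift}$(1)$, the element $y_{n+1}=y_n+c$ has the required properties.

Choose $y\in\bigcap_nB(y_n,r\theta_n)$. Then $d(y,K)\le r$ and $|g(y-y_n)|\le s\theta_n^q$. Hence $|x-g(y)|\le s\theta_n^q$ for all $n$, so $|x-g(y)|\le s$. By \eqref{eqzero} and Lemma \ref{lift}$(2)$, we obtain $P[y]_r=[x]_s$.
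\end{proof}

Since $V_L$ is $p$-divisible, $r\mapsto r^p$ is a permutation of $\Rp/V_L$. We call $r$ \emph{periodic} if its orbit is finite, that is, if $r^{q-1}\in V_L$ for some $p$-power $q>1$.

\begin{thm}\label{hypA}
Let $K$ be a perfectoid full subfield. Then $h_K(r^p)=h_K(r)$ for all $r$. If $0<h_K(r)<\infty$ for some periodic $r$, then $k$ satisfies hypothesis A.
\end{thm}
\begin{proof}
By Theorem \ref{div}, $F$ is bijective. As $k$ is perfect, the first assertion follows.

For the second, choose $q=p^m>1$ and a non-zero $\alpha\in\tilde L_{r^{1-q}}$. Then $\Phi=\alpha F^m$ is an operator from $r$ to $r$. It acts on $H_r(K)$ bijectively and semilinearly with respect to $c\mapsto c^q$.

Let $k'/k$ be a finite extension, and let $K'/K$ be the corresponding unramified extension. Then $L'=K'\otimes_KL$ is the corresponding unramified extension of $L$. It is spherically complete and tame, and $K'$ is full in it. A lift to $K'$ of a basis of $k'/k$ is an orthonormal base of both $K'/K$ and $L'/L$. Hence
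\[
H_u(K')=k'\otimes_kH_u(K)\quad(u>0),\qquad F(c\otimes\xi)=c^p\otimes F\xi.
\]
The $p$-th powers of a basis of $k'/k$ form a basis, so $F$ is injective on $H(K')$. By Theorem \ref{div}, $H(K')$ is divisible. In particular, $\Phi-1$ is surjective on $k'\otimes_kH_r(K)$.

By Lang's theorem \cite{Lan}, a bijective $q$-semilinear endomorphism of a finite-dimensional vector space over $\bar k$ has a basis of fixed vectors. For $\Phi$, such a basis is defined over a finite extension $k_1$ of $k$. It follows that $c\mapsto c^q-c$ is surjective on every finite extension $k'$ of $k_1$. We have $c^q-c=u^p-u$ with $u=c+c^p+\dots+c^{q/p}$. So no such $k'$ has a cyclic extension of degree $p$.

Consequently, every finite Galois extension of $k_1$ has degree prime to $p$. A Sylow $p$-subgroup of the absolute Galois group of $k$ is therefore finite. In characteristic $p$ this Galois group is torsion-free, by the Artin--Schreier theorem. So the Sylow subgroup is trivial, and hypothesis A holds because $k$ is perfect.
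\end{proof}

\section{Existence problem}\label{exist}

In order to apply Theorem \ref{max}, we need a full subfield with many independent holes. A family $\xi_i\in M_{r_i}$ is \emph{free} if every finite relation $\sum P_i\xi_i=0$, with operators $P_i$ having a common target, has all $P_i=0$. In that case, for any module $M'$, any assignment $\xi_i\mapsto\mu_i\in M'_{r_i}$ extends to a homomorphism on the submodule generated by the family.

Put $\lambda=\#k+\#V_L$ and $\kappa=\lambda^{\aleph_0}$. Fix a family $(r_i)_{i<\kappa}$ in which each positive real number appears $\kappa$ times.

\begin{prop}\label{free}
Suppose that $L$ is tame. Then there are a full subfield $K_0$ and a free family $\xi_i\in H_{r_i}(K_0)$, $i<\kappa$. If $\lambda<\kappa$, any full subfield of cardinality $\lambda$ can serve as $K_0$.
\end{prop}
\begin{proof}
First, suppose $\lambda<\kappa$. Let $K_0$ be a full subfield of cardinality $\lambda$, for instance the field generated by representatives of all leading terms.

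We show that $\#H_r(K_0)\ge\kappa$ for each $r$. Let $\rho_n$ decrease strictly to $r$. Let $C_n\subseteq K_0$ contain exactly one representative of each leading term with absolute value in $(\rho_{n+1},\rho_n]$. Countably many $V_L$-translates of this interval cover $\Rp$, so $\#C_n=\lambda$. For each $(c_n)\in\prod_nC_n$ choose
\[
x\in\bigcap_nB(c_1+\dots+c_n,\rho_{n+1}).
\]
These $\kappa$ points satisfy $d(x,K_0)\le r$, and their mutual distances exceed $r$. The representatives of one element $[x]_r$ are covered by the $\lambda$ balls $B(x+c,r)$, $c\in K_0$. Hence $\#H_r(K_0)\ge\kappa$.

By Theorem \ref{key}, every element annihilated by a non-zero operator has a representative algebraic over $K_0$. So each non-zero operator has a kernel of cardinality at most $\lambda$. Moreover, there are at most $\lambda$ non-zero operators with a given source. Suppose that $\xi_l$ has been chosen for all $l<i$. At most $\lambda+\#i<\kappa$ elements of $H_{r_i}(K_0)$ are sent by some non-zero operator into the submodule generated by these $\xi_l$. Let $\xi_i$ be any other element. The resulting family is free.

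Secondly, suppose $\lambda=\kappa$. Let $E\subseteq L$ be a countable subfield with dense value group $V_E$. Choose $T=T_1\cup T_2\subseteq L$ as follows. The absolute values of the elements of $T_1$ form a maximal multiplicatively independent family modulo $V_E$. The residues of the elements of $T_2$ form a transcendence basis of $k$ over the residue field of $E$. Since $\lambda$ is uncountable, $\#T=\kappa$.

For $S\subseteq T$, let $E_S$ be the algebraic closure of $E(S)$ in $L$. The value group and the residue field of $E(S)$ are generated over those of $E$ by the values of $S\cap T_1$ and the residues of $S\cap T_2$ (\cite[VI, \S10.3, Theorem 1]{Bou}). It follows that
\begin{equation}\label{eqind}
d(t^q,E_S)=|t^q|\qquad(t\in T\setminus S,\ q\ge1).
\end{equation}

Put $K_0=E_T$. We use \cite[Lemma 3.7]{Ku2}: if a subfield is algebraically closed in a tame field and the residue field extension is algebraic, then the residue fields coincide and the quotient of the value groups is torsion-free. Since $V_L/V_{K_0}$ is a torsion group, $K_0$ is full.

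Write $T=\{t_{i,n}:i<\kappa,\ n\in\mathbb N\}$ without repetitions. Choose $u_{i,n}\in E^{\times}t_{i,n}$ such that $|u_{i,n}|$ decreases strictly to $r_i$ as $n\to\infty$. By spherical completeness, there is $x_i\in L$ such that the tails
\[
x_{i,n}=x_i-\sum_{l<n}u_{i,l}
\]
satisfy $|x_{i,n}|\le|u_{i,n}|$ for all $n$. Put $\xi_i=[x_i]_{r_i}$.

Suppose $\sum_{i\in I}P_i\xi_i=0$ in $H_s(K_0)$, where $I$ is finite and non-empty and all $P_i$ are non-zero. Let $g_i$ be a lift of $P_i$. Take $m$ so large that Lemma \ref{lift} applies to $g_i$ on $B(0,|u_{i,m}|)$ for each $i\in I$. Then there is $b\in K_0$ with
\begin{equation}\label{eqrel}
\Bigl|\sum_{i\in I}g_i(x_{i,m})-b\Bigr|<s.
\end{equation}
Fix $j\in I$. Each element of $K_0$ is algebraic over $E(S)$ for some finite $S\subseteq T$. So we can choose $n>m$ such that, with $S=T\setminus\{t_{j,n}\}$, the field $E_S$ contains $b$ and the coefficients of all $g_i$.

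For $l>m$, Lemma \ref{lift}$(1)$ gives
\[
\bigl|g_i(x_{i,m})-g_i(x_{i,l})-g_i(u_{i,m}+\dots+u_{i,l-1})\bigr|<s.
\]
For $i\ne j$, letting $l\to\infty$ yields $d(g_i(x_{i,m}),E_S)\le s$. Combining this with \eqref{eqrel} and with the case $i=j$, $l=n$, we obtain $d(g_j(x_{j,n}),E_S)\le s$.

Let $aX^q$ be the top term of $g_j$. Since $|x_{j,n}-u_{j,n}|<|u_{j,n}|$ and $|u_{j,n}|>r_j$, we have
\[
|g_j(x_{j,n})-au_{j,n}^q|<|au_{j,n}^q|\quad\text{and}\quad s<|au_{j,n}^q|.
\]
Hence $d(au_{j,n}^q,E_S)<|au_{j,n}^q|$, which contradicts \eqref{eqind}.
\end{proof}

\begin{thm}\label{real}
Suppose that $L$ is tame. Every divisible module $M$ with $\#M_r\le\#L$ for all $r$ is isomorphic to $H(K)$ for some complete full subfield $K$.
\end{thm}
\begin{proof}
Let $A\subseteq H(K_0)$ be generated by the free family of Proposition \ref{free}. By Lemma \ref{card}, we have $\#M_r\le\kappa$. So there is a surjective homomorphism $A\to M$. Apply Theorem \ref{max} with $A_0$ equal to its kernel.
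\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $L$ is tame. If $p=0$, every module is divisible, and Theorem \ref{real} gives $(1)$. In $(2)$, the necessity is Theorem \ref{div}. For the sufficiency, Theorem \ref{real} gives a complete full subfield $K$ with $H(K)\cong M$, and $K$ is perfectoid by Theorem \ref{div}$(1)$.
\end{proof}

Together with Corollary \ref{algcl} and Theorem \ref{div}, Theorem \ref{real} also settles the case of algebraically closed fields.

\begin{cor}\label{acf}
Suppose that $L$ is algebraically closed. The modules of the algebraically closed complete full subfields of $L$ are exactly the torsion-free divisible modules $M$ with $\#M_r\le\#L$ for all $r$.
\end{cor}

If $p>0$ and $\xi\ne0$ lies in a torsion-free module, then $\xi,F\xi,F^2\xi,\dots$ give pairwise inequivalent holes. Thus we recover \cite[Corollary 2.13]{Ish}.

\section{The number of holes}\label{count}

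\begin{thm}\label{func}
Suppose that $L$ is tame. Let $h$ be a function on $\Rp/V_L$ whose values are cardinals at most $\#L$.\\
$(1)$ If $p=0$, then $h=h_K$ for some complete full subfield $K$.\\
$(2)$ Suppose that $p>0$ and $k$ satisfies hypothesis A. Then $h=h_K$ for some perfectoid full subfield $K$ if and only if $h(r^p)=h(r)$ for all $r$.\\
$(3)$ Suppose that $p>0$ and $k$ is countable and does not satisfy hypothesis A. Then $h=h_K$ for some perfectoid full subfield $K$ if and only if $h(r^p)=h(r)$ for all $r$ and $h(r)$ is zero or infinite for all periodic $r$.
\end{thm}
\begin{proof}
If $p=0$, a module is given by one $k$-vector space for each coset of $V_L$. So $(1)$ follows from Theorem \ref{main}. The necessity in $(2)$ and $(3)$ is Theorem \ref{hypA}.

For the sufficiency, let $O\subseteq\Rp/V_L$ be an orbit of $r\mapsto r^p$, and let $k'$ be $k$ or $\bar k$. Take a valued extension field $L'$ of $L$ with residue field $k'$ and value group $\Rp$. Put $M_r=\tilde L'_r$ if $rV_L\in O$, and $M_r=0$ otherwise. Let $F$ be the $p$-th power map. This is a module on which $F$ is bijective, and $\dim_kM_r=[k':k]$ for $rV_L\in O$.

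After a choice of bases, a non-zero operator between radii in $O$ acts as a non-zero additive polynomial on $k'$. This polynomial is a monomial if $O$ is infinite. Hence $M$ is divisible if $O$ is infinite or $k'$ satisfies hypothesis A.

We take $k'=\bar k$ for the finite orbits in case $(3)$, where $[\bar k:k]=\aleph_0$. Otherwise we take $k'=k$. A suitable direct sum of these modules has dimension function $h$, and Theorem \ref{main} applies.
\end{proof}

We can now say exactly when Problem \ref{prob1} has a negative answer in these classes of fields.

\begin{thm}\label{finite}
Suppose that $L$ is tame, and let $n\ge1$ be an integer.\\
$(1)$ Let $p=0$. Then $L$ has a complete full subfield with exactly $n$ classes of holes if and only if $n=1$ or $V_L\neq\Rp$.\\
$(2)$ Let $p>0$. Then $L$ has a perfectoid full subfield with exactly $n$ classes of holes if and only if $k$ satisfies hypothesis A and $\Rp/V_L$ has an $n$-element subset stable under $r\mapsto r^p$.
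\end{thm}
\begin{proof}
If $k$ is infinite, Proposition \ref{lines} shows that $K$ has exactly $n$ classes of holes if and only if $h_K$ is the characteristic function of an $n$-element set. The group $\Rp/V_L$ is divisible, so it is trivial or infinite. Hence $(1)$ follows from Theorem \ref{func}$(1)$.

For $(2)$, note that a field satisfying hypothesis A is infinite. The sufficiency therefore follows from Theorem \ref{func}$(2)$. Conversely, let $K$ be perfectoid with exactly $n$ classes. Then $h_K$ has finite values and finite non-empty support. By Theorem \ref{hypA}, the support is stable under $r\mapsto r^p$, so its elements are periodic. By the same theorem, $k$ satisfies hypothesis A. Then $k$ is infinite, and the support has exactly $n$ elements.
\end{proof}

\begin{exam}
$(1)$ Let $L$ be the Hahn series field $\mathbb C((t^{\mathbb Q}))$. For every $n\geq1$, it has a complete full subfield with exactly $n$ classes of holes. This subfield is algebraically closed by Corollary \ref{algcl}.\\
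$(2)$ Let $L=\mathbb C_p^{\lor}$. Here $\Rp/V_L$ is torsion-free, so only the trivial class is periodic. Hence a perfectoid full subfield has $0$, $1$ or infinitely many classes of holes, and the value $1$ occurs. We may take $K_0=\overline{\mathbb Q}$ in Proposition \ref{free}, and then the field obtained contains $\mathbb C_p$.\\
$(3)$ Let $k=\overline{\mathbb F}_p$ and $V_L=p^{\mathbb Z[1/p]}$. The orbit of $p^{1/(p^n-1)}$ has $n$ elements. So every $n\ge1$ occurs for a perfectoid full subfield.\\
$(4)$ A perfectoid field with finite residue field is either spherically complete or has infinitely many classes of holes.
\end{exam}

\begin{rem}
Take $L=\mathbb C((t^{\mathbb R}))$ and $n=1$. We obtain a complete algebraically closed field $K$ whose affine group acts transitively on the points of type $4$ of the Berkovich line. By \cite[Theorem 2.7]{Ish}, there is exactly one $2$-dimensional normed space over $K$ without an orthogonal base, up to isometry. The $3$-dimensional types $\mathrm{III}_3$ and $\mathrm{IV}_3$ of \cite[Section 5]{Ish} require two inequivalent holes, so they do not exist over $K$.
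\end{rem}

\section{Arbitrary residue fields}\label{arb}

Outside the class of perfectoid fields, the restrictions of Theorem \ref{hypA} disappear. The construction below does not use Theorem \ref{main}.

\begin{thm}\label{der}
Let $k_0$ be a complete field with trivial or discrete valuation and with residue field $k$. Then $k_0$ has a spherically complete extension $L$, with residue field $k$ and countable dense value group, that has the following property. For every spherically complete $L$-Banach space $W$ with $\#W\le\#L$, there is a complete full subfield $K\supseteq k_0$ such that $L/K$ is isometrically isomorphic to $W$ over $K$.
\end{thm}
\begin{proof}
Choose a dense sequence $(\gamma_n)$ in $\Rp$ that is multiplicatively independent modulo $|k_0^\times|$. Let $t_n$ be variables. For a finitely supported sequence $\nu$ of integers, write $t^\nu=\prod t_n^{\nu_n}$ and $\gamma^\nu=\prod\gamma_n^{\nu_n}$. Let $L$ be the set of formal sums
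\[
x=\sum_\nu a_\nu t^\nu\qquad(a_\nu\in k_0)
\]
for which the set $\{|a_\nu|\gamma^\nu\}$ contains no strictly increasing sequence. Put $|x|=\max_\nu|a_\nu|\gamma^\nu$.

This is the usual construction of Hahn series (cf.\ \cite{Poo}). By Neumann's lemma, each coefficient of a product is a finite sum or a series with terms tending to zero. If the valuation of $k_0$ is discrete, expanding the coefficients in powers of a uniformizer identifies $L$, as a metric space, with a Hahn series field over $k$. Thus $L$ is a spherically complete field with residue field $k$, and its value group is generated by $|k_0^\times|$ and the $\gamma_n$.

The maps $\partial_nx=\sum_\nu\nu_na_\nu t^\nu$ are derivations of $L$ with $|\partial_nx|\le|x|$. Let $Q$ be the space of bounded sequences in $L$ modulo null sequences. Its norm is $\limsup_n|z_n|$. Then
\[
D:L\to Q,\qquad Dx=(\partial_nx)_n,
\]
is a derivation with $\|Dx\|\le|x|$, and it vanishes on all monomials $at^\nu$.

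For each $r>0$, choose indices $n(r,i)$ such that $\gamma_{n(r,i)}$ decreases strictly to $r$ as $i\to\infty$. The index sets belonging to different $r$ have finite intersection. By the Erd\H os--Kaplansky theorem and Lemma \ref{card}, there is a set $\mathcal B\subseteq k^{\mathbb N}$ with $\#\mathcal B\geq\#L$ that is linearly independent modulo finitely supported sequences. For $\beta\in\mathcal B$, lift each $\beta_i$ to $b_i\in k_0$, with $b_i=0$ if $\beta_i=0$, and put
\[
x_{r,\beta}=\sum_ib_it_{n(r,i)}.
\]
The sequence $Dx_{r,\beta}$ has the entry $b_it_{n(r,i)}$ in position $n(r,i)$ and is zero elsewhere. A non-trivial $k$-linear combination of elements of $\mathcal B$ has infinitely many non-zero entries. Hence the vectors $Dx_{r,\beta}$, for all $r$ and $\beta$, form an orthogonal family over $L$, and $\|Dx_{r,\beta}\|=r$.

By Ingleton's extension theorem for maps into a spherically complete space (see \cite[Chapter 4]{van}), there is an $L$-linear map $\Lambda:Q\to W$ with $\|\Lambda\|\le1$ such that every non-zero $w\in W$ equals $\Lambda Dx_{\|w\|,\beta}$ for some $\beta$. Put $\delta=\Lambda D$ and $K=\ker\delta$. As $\delta$ is a continuous derivation, $K$ is a closed subfield. It contains all monomials, so it is full and contains $k_0$.

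The map $\delta$ is $K$-linear and surjective, and $\|\delta x\|\le d(x,K)$. If $\|\delta x\|=r>0$, then $x-x_{r,\beta}\in K$ for some $\beta$. The partial sums of $x_{r,\beta}$ lie in $K$, so $d(x,K)=d(x_{r,\beta},K)\le r$. Therefore $\delta$ induces an isometry from $L/K$ onto $W$.
\end{proof}

\begin{cor}\label{all}
Let $k_0$ and $k$ be as above, for instance $k_0=\mathbb Q_p$ or any trivially valued field. For every $n\ge1$, there is a complete extension of $k_0$ with residue field $k$ and exactly $n$ classes of holes.
\end{cor}
\begin{proof}
Choose $s_1,\dots,s_n>0$ in distinct cosets of $V_L$. Apply Theorem \ref{der} to $W=L^n$ with the norm $\max_is_i|w_i|$. Then $h_K$ is the characteristic function of these $n$ cosets, and Proposition \ref{lines} applies.
\end{proof}

The value groups in Theorem \ref{der} are not $p$-divisible. We do not know the answer to the following question. By Theorem \ref{finite}, such a subfield could not be perfect.

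\begin{prob}
Does $\mathbb F_p((t^{\mathbb Q}))$ have a complete full subfield with exactly one class of holes?
\end{prob}

\section{Appendix}

The table shows the modules that occur in each class of fields, subject to $\#M_r\le\#L$. The last column lists the integers $n\ge1$ that occur as the number of classes of holes when the value group is allowed to vary.

\begin{table}[htbp]
\centering
\caption{Holes of complete densely valued fields}
\begin{tabular}{|l||l|c|}
\hline
Field $K$ & Modules $H(K)$ & Finite $n$ \\ \hline\hline
$p=0$ & all & all \\ \hline
perfectoid, hypothesis A holds & divisible, $F$ injective & all \\ \hline
perfectoid, hypothesis A fails & divisible, $F$ injective & none \\ \hline
algebraically closed, $p>0$ & divisible, torsion-free & none \\ \hline
arbitrary, with given $k$, $p>0$ & not classified & all \\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
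\bibitem{Bou} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.
\bibitem{FZ} A. Facchini and P. Zanardo, \emph{Discrete valuation domains and ranks of their maximal extensions}, Rend. Sem. Mat. Univ. Padova \textbf{75} (1986), 143--156.
\bibitem{Ish} K. Ishizuka, \emph{An application of the spherical completion to finite-dimensional normed spaces}, arXiv:2412.17385.
\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.
\bibitem{Ku1} F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, arXiv:1003.5683.
\bibitem{Ku2} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. \textbf{719} (2016), 1--43.
\bibitem{KV} F.-V. Kuhlmann and I. Vlahu, \emph{The relative approximation degree in valued function fields}, Math. Z. \textbf{276} (2014), 203--235.
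\bibitem{Lan} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.
\bibitem{Nag} M. Nagata, \emph{Local Rings}, Interscience, 1962.
\bibitem{Poo} B. Poonen, \emph{Maximally complete fields}, Enseign. Math. \textbf{39} (1993), 87--106.
\bibitem{PC} S. Prie\ss-Crampe, \emph{Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume}, Results Math. \textbf{18} (1990), 178--186.
\bibitem{Qui} F. Quigley, \emph{Maximal subfields of an algebraically closed field not containing a given element}, Proc. Amer. Math. Soc. \textbf{13} (1962), 562--566.
\bibitem{van} A. C. M. van Rooij, \emph{Non-Archimedean Functional Analysis}, Marcel Dekker, 1978.
\bibitem{vRS} A. C. M. van Rooij and W. H. Schikhof, \emph{Open problems}, in: $p$-adic Functional Analysis, Lecture Notes in Pure and Appl. Math. \textbf{137}, Marcel Dekker, 1992, 209--219.
\bibitem{Sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.
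\bibitem{Wha} G. Whaples, \emph{Galois cohomology of additive polynomial and $n$-th power mappings of fields}, Duke Math. J. \textbf{24} (1957), 143--150.
\end{thebibliography}

\end{document}
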